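# Moderate deviations for additive local times by online gradient descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of X. Chen's moderate deviation theorems and laws of the iterated logarithm for the local times of additive Lévy processes and additive random walks, with the exact constants. The main step uses a deterministic inequality for gradient descent to replace a norm of the occupation measure by a sum of predictable linear functionals. This gives both sharp bounds without compactification or sharp moment asymptotics. The stable case, which the original proof takes as input, follows as a special case.

## 1. Statement and background

Let $Y$ be a symmetric $\alpha$-stable Lévy process in $\mathbb R^d$, $0<\alpha\le2$, with $Ee^{i\xi\cdot Y(t)}=e^{-t\Psi(\xi)}$ and $\Psi(\xi)\asymp|\xi|^\alpha$. Fix an integer $p\ge1$ with $d<\alpha p$. Let $X$ be one of the following, started at $0$:

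- **(C)** a symmetric Lévy process whose exponent $\psi$ satisfies $\int_{\mathbb R^d}(1+\psi)^{-p}<\infty$;
- **(L)** a symmetric Lévy process on $\mathbb Z^d$;
- **(W)** $X(t)=S(\lfloor t\rfloor)$, where $S$ is a symmetric random walk on $\mathbb Z^d$.

Assume that $X(t)/a(t)\Rightarrow Y(1)$ for a positive function $a(t)\to\infty$. In cases (L) and (W), let $G$ be the group generated by the support of $X(1)$, and let $\kappa=[\mathbb Z^d:G]$. This index is finite because $Y$ is nondegenerate. In case (C), put $G=\mathbb R^d$ and $\kappa=1$.

For independent copies $X_1,\dots,X_p$ of $X$, set
$$
L(t,x)=\int_{[0,t]^p}\delta_x\big(X_1(s_1)+\dots+X_p(s_p)\big)\,ds,\qquad I_t=\int L(t,x)^2\,dx .
$$
On the lattice, $\delta_x$ is an indicator and $dx$ is counting measure. In case (C), $L$ is the occupation density, evaluated at a point as the limit of its Gaussian smoothings (see the end of Section 5).

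Let $(U_t,q)$ denote either $(L(t,0),p)$ or $(I_t,2p)$. Put $\nu=d/(\alpha q)\in(0,1)$ and
$$
\rho=\sup_{\|f\|_2=1}\int_{\mathbb R^d}\left[\int_{\mathbb R^d}\frac{f(\xi+\eta)f(\eta)\,d\eta}{\sqrt{1+\Psi(\xi+\eta)}\sqrt{1+\Psi(\eta)}}\right]^q d\xi, \tag{1}
$$
$$
\ell=\frac{\kappa\rho}{(2\pi)^d}\,(p\nu)^{-d/\alpha}(1-\nu)^{-(q-d/\alpha)} .
$$

**Theorem.**

(a) *If $b_t\to\infty$ and $b_t=o(t)$, then for every $\lambda>0$,*
$$
\lim_{t\to\infty}\frac1{b_t}\log P\big(U_t\ge\lambda\,t^q a(t/b_t)^{-d}\big)=-(\lambda/\ell)^{\alpha/d}.
$$
*For $q=p$, the same holds for $L(t,x_t)$ whenever $x_t\in G$ and $x_t=O(a(t/b_t))$.*

(b) *Almost surely,*
$$
\limsup_{t\to\infty}\ t^{-q}\,a(t/\log\log t)^d\,U_t=\ell .
$$

This contains Theorems 1.1, 1.2 and 1.3 of Chen [1]. His $\rho_1$ and $\rho_2$ are (1) with $q=p$ and $q=2p$, and his $l(n,x)$ is our $L(n+1,x)$. His lattice statements tacitly assume $\kappa=1$. The factor $\kappa$ is needed in general, since replacing $(X,a)$ by $(2X,2a)$ changes neither $U_t$ nor $\Psi$. Periodic walks are allowed.

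### Previous work

The only proof I know for general $p$ is that of [1]. It takes the sharp tails for stable processes from two earlier papers [2, 3]. The upper bound in [2] requires discretization in Fourier space and a combinatorial analysis of high moments. Paper [1] then adds weak convergence of local times, multinomial moment inequalities and a Gärtner–Ellis theorem for moment series. Random walks need a further Poissonization and symmetrization argument.

The cases $(p,q)=(1,2)$ and $(2,2)$ are self-intersection and mutual intersection local times, for which other methods exist [4, 5, 6]. A central obstacle there is that the occupation measure is not exponentially tight. It is usually overcome by folding onto a torus [5], or by the compactification of Mukherjee and Varadhan [7], recently developed for Brownian intersections by Park [8].

### What is new

The contribution is the proof, and chiefly Proposition 4. A norm is a supremum of linear functionals, but the maximizing functional depends on the whole path. Online gradient descent chooses the functional for each time block from the past alone, at a negligible total loss. Successive conditioning then gives both the upper and the lower bound. All remaining estimates may lose constant factors. One argument covers both functionals and all three kinds of process, and no result of [1]–[8] is used.

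The gradient descent inequality is due to Zinkevich [9]. Rakhlin and Sridharan [10] used it to prove martingale tail bounds, and our use of it for the lower bound is in the spirit of Blackwell's approachability [11]. That lower bound is a form of the Donsker–Varadhan bound [12]. The Fourier moment expansion comes from [2], the use of the invariance principle on blocks follows [4], and Lemma 5 is an estimate of the kind found in [13].

### Classical facts used

Besides elementary probability and Fourier analysis, we use three facts.

**(F1) Convergence of types.** If $t\to\infty$ and $t'/t\to c\in(0,\infty)$, then $a(t')/a(t)\to c^{1/\alpha}$. In particular, $a(t)=t^{1/\alpha+o(1)}$.

**(F2) Skorokhod's invariance principle** [14, Chapters 15–16]. As $r\to\infty$, $X(r\,\cdot)/a(r)\Rightarrow Y$ in Skorokhod space.

**(F3) The Feynman–Kac formula** (see, e.g., [15]). Write
$$
\hat g(\xi)=\int e^{i\xi\cdot x}g(x)\,dx,\qquad \mathcal E(g)=(2\pi)^{-d}\int\Psi|\hat g|^2 .
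$$
For bounded continuous real $V$, the operators
$$
P^V_sg(x)=E\big[e^{\int_0^sV(x+Y(\tau))\,d\tau}g(x+Y(s))\big]
$$
form the semigroup on $L^2(\mathbb R^d)$ generated by the self-adjoint operator with quadratic form $\int V|g|^2-\mathcal E(g)$.

## 2. Rescaling

It suffices to prove (a) along an arbitrary sequence $t=rb$, $b_t=b$, where $r,b\to\infty$ are integers and $b$ is even. Indeed, for general $t$ take $r=\lfloor t/b_t\rfloor$ and an even $b$ with $rb\le t<r(b+2)$. Then $b\sim b_t$ and $a(r)\sim a(t/b_t)$. Both functionals are nondecreasing in time, and the asserted limit is continuous in $\lambda$.

In Sections 4–6, unspecified limits are taken along such a sequence. Write $a=a(r)$ and
$$
Z(s)=\frac{X(rs)}a,\qquad u(\xi)=\frac1b\int_0^b e^{i\xi\cdot Z(s)}\,ds .
$$
Define $u_j$ in the same way from $X_j$. Note that $|u|\le1$ and $u(-\xi)=\overline{u(\xi)}$. In all three cases, the increments of $Z$ after an integer time form a copy of $Z$ independent of the past.

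Let $G^*=\{\zeta:\zeta\cdot x\in2\pi\mathbb Z\text{ for all }x\in G\}$. Let $D=\mathbb R^d/aG^*$, with Lebesgue measure, so that $D=\mathbb R^d$ in case (C). Put $z=x_t/a$, which is bounded. Fourier inversion and Plancherel's identity give
$$
F:=\frac{(2\pi a)^d}{\kappa t^p}L(t,x_t)=\int_De^{-i\xi\cdot z}\prod_{j=1}^pu_j(\xi)\,d\xi\qquad(q=p),
$$
$$
F:=\frac{(2\pi a)^d}{\kappa t^{2p}}I_t=\int_D\prod_{j=1}^p|u_j(\xi)|^2\,d\xi\qquad(q=2p).
$$
In case (C), the first integral is the limit obtained with a Gaussian convergence factor.

Define the convex function
$$
J(y)=\nu(1-\nu)^{(1-\nu)/\nu}\,\big(y/\rho^{1/q}\big)^{1/\nu},\qquad y\ge0 .
$$
If $y^q=(2\pi)^d\lambda/\kappa$, then $pJ(y)=(\lambda/\ell)^{\alpha/d}$. So we must prove
$$
\lim\frac1b\log P(F\ge y^q)=-pJ(y),\qquad y>0. \tag{2}
$$

Let $B=\{|\xi|\le M\}$, which embeds in $D$ for large $r$. Let $F_M$ be the integral defining $F$, restricted to $B$. It is real. We obtain sharp bounds for $F_M$ and a crude bound for $F-F_M$.

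## 3. The constant

Let $\mathcal G$ be the set of complex functions $g$ with $\|g\|_2=1$ and $\mathcal E(g)<\infty$. Let $h_g$ be the Fourier transform of $|g|^2$.

**Lemma 1.** *We have $0<\rho<\infty$, and $\mathcal E(g)\ge J(\|h_g\|_q)$ for all $g\in\mathcal G$. For all $y,\delta>0$, there is $g\in\mathcal G\cap C_c^\infty$ with*
$$
h_g\ge0,\qquad \|h_g\|_q>y,\qquad \mathcal E(g)<J(y)+\delta .
$$

*Proof.* Put $R=(1+\Psi)^{-1}$. By the arithmetic–geometric mean inequality, the inner integral in (1) has modulus at most $\frac12[(f^2*R)(\xi)+(f^2*R)(-\xi)]$. Hence $0<\rho\le\|R\|_q^q<\infty$.

For $g\in\mathcal G$, the function $f=(2\pi)^{-d/2}\sqrt{1+\Psi}\,|\hat g|$ satisfies $\|f\|_2^2=1+\mathcal E(g)$. Also
$$
h_g(\xi)=(2\pi)^{-d}\int\hat g(\xi+\eta)\overline{\hat g(\eta)}\,d\eta .
$$
Thus $|h_g|$ is at most the inner integral in (1), and $h_g$ equals it when $\hat g\ge0$. Therefore
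$$
\rho^{1/q}=\sup_{g\in\mathcal G}\frac{\|h_g\|_q}{1+\mathcal E(g)}, \tag{3}
$$
and the supremum may be restricted to $\hat g\ge0$.

It may be restricted further to $\mathcal G_0=\{g\in\mathcal G\cap C_c^\infty:\hat g\ge0\}$. To see this, cut off and mollify $g$ using $C_c^\infty$ functions with nonnegative Fourier transforms, and normalize. The approximations converge in the Sobolev space $H^{\alpha/2}$, the corresponding $h_g$ converge pointwise, and Fatou's lemma applies.

The dilation $g\mapsto s^{d/(2\alpha)}g(s^{1/\alpha}\cdot)$ preserves $\mathcal G$ and $\mathcal G_0$. It multiplies $\mathcal E(g)$ by $s$ and $\|h_g\|_q$ by $s^\nu$. Since
$$
\sup_{s>0}\frac{s^\nu}{1+s\mathcal E}=\nu^\nu(1-\nu)^{1-\nu}\mathcal E^{-\nu},
$$
(3) says that $J(\|h_g\|_q)/\mathcal E(g)$ has supremum $1$ over either class. This ratio is invariant under dilation. For the last assertion, dilate a near-maximizer in $\mathcal G_0$ so that $\|h_g\|_q$ is slightly larger than $y$. ∎

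## 4. Low frequencies

**Lemma 2** (Zinkevich). *Let $K\ni0$ be a closed convex subset of a real Hilbert space. Suppose that the elements of $K$ and the vectors $v_1,\dots,v_n$ have norm at most $C$. Put $f_1=0$, and let $f_{k+1}$ be the projection of $f_k+v_k/\sqrt n$ onto $K$. Then*
$$
\sup_{f\in K}\Big\langle f,\sum_{k=1}^nv_k\Big\rangle\le\sum_{k=1}^n\langle f_k,v_k\rangle+C^2\sqrt n .
$$

*Proof.* Projection onto $K$ does not increase the distance to a point $f\in K$, so
$$
\|f_{k+1}-f\|^2\le\|f_k-f\|^2+\frac2{\sqrt n}\langle f_k-f,v_k\rangle+\frac{C^2}n .
$$
Sum over $k$. ∎

The essential feature is that $f_k$ depends only on $v_1,\dots,v_{k-1}$.

Fix $M$. We work in $H=L^2(B;\mathbb C)$, with inner product $\langle f,v\rangle=\operatorname{Re}\int_B\bar fv$ and norm $\|\cdot\|$. Put
$$
e_x(\xi)=e^{i\xi\cdot x},\qquad V_f(x)=\langle f,e_x\rangle .
$$
Then $\int V_f|g|^2=\langle f,h_g\rangle$. For $f$ in a bounded subset of $H$, the functions $V_f$ are uniformly bounded and uniformly Lipschitz. By Plancherel's identity they are also bounded in $L^2(\mathbb R^d)$.

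**Lemma 3** (one block). *Let $K\subset H$ be bounded. For each sufficiently large fixed integer $T$, the following bounds hold for all large $r$, uniformly in $f\in K$. The constants $C,c>0$ do not depend on $T$.*

(i) *Suppose that $\Lambda\ge0$ and $\langle f,h_g\rangle-\mathcal E(g)\le\Lambda$ for all $f\in K$ and $g\in\mathcal G$. Then*
$$
\sup_{x\in\mathbb R^d}E\,e^{\int_0^TV_f(x+Z(s))\,ds}\le CTe^{T\Lambda}.
$$

(ii) *Fix $g\in\mathcal G\cap C_c^\infty$ and a ball $O$ containing its support. Then*
$$
\inf_{x\in O}E\Big[e^{\int_0^TV_f(x+Z(s))\,ds};\ x+Z(T)\in O\Big]\ge c\,e^{T(\langle f,h_g\rangle-\mathcal E(g))}.
$$

*Proof.* In (ii), replace the indicator of $O$ by the smaller Lipschitz function $|g|/\|g\|_\infty$. By (F2), we can couple the processes so that almost surely $Z(s)\to Y(s)$ for almost every $s$ and for $s=T$. For fixed $T$, both expectations then converge uniformly in $x$ and $f$, and the right sides are bounded away from zero. So it suffices to prove the bounds for $Y$.

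Write $V=V_f$, and let $\gamma_s$ be the density of $Y(s)$. It is continuous, square integrable and positive at $0$.

(i) By (F3), $\|P^V_s\|_{2\to2}\le e^{s\Lambda}$. Along the path $x+Y$, we have
$$
e^{\int_1^TV}=1+\int_1^Te^{\int_1^sV}\,V(x+Y(s))\,ds .
$$
By the Markov property at time $1$, the expectation is at most
$$
e^{\|V\|_\infty}\Big(1+\int_0^{T-1}\big(\gamma_1(\cdot-x),P_s^VV\big)_{L^2}\,ds\Big)
\le e^{\|V\|_\infty}\big(1+T\|\gamma_1\|_2\|V\|_2\,e^{T\Lambda}\big).
$$

(ii) By scaling, there is $s_0$ such that $\gamma_{s_0}$ is bounded away from zero on $O-O$. Thus $\gamma_{s_0}(\cdot-x)\ge c_1|g|$ for $x\in O$. For $T>s_0$, the Markov property at time $s_0$ gives
$$
P_T^V|g|(x)\ge c_2\big(|g|,P^V_{T-s_0}|g|\big)_{L^2}\ge c_2\big(g,P^V_{T-s_0}g\big)_{L^2}\ge c_2\,e^{(T-s_0)(\langle f,h_g\rangle-\mathcal E(g))}.
$$
The last step is Jensen's inequality for the spectral measure of $g$. Since $\langle f,h_g\rangle$ is bounded on $K$, the claim follows. ∎

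**Proposition 4.** *Let $J^*(\theta)=\sup_{y\ge0}(\theta y-J(y))$.*

(i) *For $\theta>0$,*
$$
\limsup\frac1b\log E\exp\big(\theta b\|u\|_{L^q(B)}\big)\le J^*(\theta).
$$

(ii) *For $g\in\mathcal G\cap C_c^\infty$, $\varepsilon>0$ and any bounded sequence of points $x\in\mathbb R^d$,*
$$
\liminf\frac1b\log P\big(\|e_xu-h_g\|<\varepsilon\big)\ge-\mathcal E(g).
$$

*Proof.* Take $x=0$ in (i). Fix a large integer $T$, and put
$$
n=\lfloor b/T\rfloor,\qquad v_k=\frac1T\int_{(k-1)T}^{kT}e_{x+Z(s)}\,ds\in H .
$$
The $v_k$ are uniformly bounded, and
$$
b\,e_xu=T\sum_{k=1}^nv_k+O(T),\qquad T\langle f,v_k\rangle=\int_{(k-1)T}^{kT}V_f(x+Z(s))\,ds .
$$
All the $o(b)$ terms below are deterministic.

(i) Let $q'$ be conjugate to $q$, fix $\varepsilon>0$, and take
$$
K=\{f\in H:\ \|f\|_{q'}\le\theta,\ \|f\|_\infty\le\theta\varepsilon^{1-q}\},
$$
with all norms taken on $B$. This set is closed, convex and bounded. If $\|u\|_q\ge\varepsilon$, then $K$ contains $f=\theta u|u|^{q-2}/\|u\|_q^{q-1}$, read as $0$ where $u=0$. For this $f$ we have $\langle f,u\rangle=\theta\|u\|_q$. So in every case
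$$
\theta\|u\|_q\le\theta\varepsilon+\sup_{f\in K}\langle f,u\rangle .
$$
Lemma 2 now gives
$$
\theta b\|u\|_q\le\theta\varepsilon b+\sum_{k=1}^nT\langle f_k,v_k\rangle+o(b),
$$
where $f_k\in K$ is determined by the path up to time $(k-1)T$.

By Hölder's inequality and Lemma 1, the hypothesis of Lemma 3(i) holds with $\Lambda=J^*(\theta)$. Conditioning successively at times $(n-1)T,\dots,T,0$ yields
$$
Ee^{\theta b\|u\|_q}\le e^{\theta\varepsilon b+o(b)}\big(CTe^{TJ^*(\theta)}\big)^n .
$$
The limsup is therefore at most $\theta\varepsilon+J^*(\theta)+T^{-1}\log(CT)$. Let $T\to\infty$ and then $\varepsilon\to0$.

(ii) Choose $A>\mathcal E(g)/\varepsilon$, and let $K=\{f\in H:\|f\|\le A\}$. Lemma 2, applied to the vectors $h_g-v_k$, gives
$$
-Ab\|e_xu-h_g\|\ge\sum_{k=1}^nT\langle f_k,v_k-h_g\rangle-o(b),
$$
again with $f_k$ determined by the path up to time $(k-1)T$.

Take a ball $O$ containing the support of $g$ and all the points $x$. Restrict to the event that $x+Z(kT)\in O$ for all $k\le n$, and condition successively using Lemma 3(ii). The terms $\langle f_k,h_g\rangle$ cancel, and we obtain
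$$
Ee^{-Ab\|e_xu-h_g\|}\ge e^{-o(b)}\big(ce^{-T\mathcal E(g)}\big)^n .
$$
Since $T$ is arbitrarily large, the left side is at least $e^{-b\mathcal E(g)-o(b)}$. It is also at most $P(\|e_xu-h_g\|<\varepsilon)+e^{-A\varepsilon b}$. As $A\varepsilon>\mathcal E(g)$, the claim follows. ∎

## 5. High frequencies

Let $\varphi$ be the characteristic function of $X(1)$. In cases (C) and (L), $\psi$ denotes the exponent of $X$. In case (W), define $\psi=(1-\varphi^2)/2$, which is the exponent of a compound Poisson process. In all cases:

- $\sqrt\psi$ is even, continuous and subadditive, as for every symmetric Lévy exponent;
- $|Ee^{i\zeta\cdot X(s)}|\le e^{-s\psi(\zeta)}$, where $s$ is an integer in case (W);
- $r\psi(\xi/a(r))\to\Psi(\xi)$ locally uniformly, because characteristic functions converge locally uniformly.

By subadditivity, the zeros of $\psi$ form a group of periods of $\psi$. In case (C), integrability forces this group to be $\{0\}$. In case (L) it is $G^*$. In case (W) it consists of $G^*$, where $\varphi=1$, and at most one further coset $\omega+G^*$, where $\varphi=-1$.

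On $D$, put
$$
Q(\xi)=\frac1{1+r\psi(\xi/a)}.
$$
Let $A_M$ be the set of points of $D$ at distance greater than $M$ from the zeros of $\psi(\cdot/a)$. There are at most two such zeros in $D$.

**Lemma 5.** $\displaystyle\lim_{M\to\infty}\limsup_{r\to\infty}\int_{A_M}Q^p=0$. *Consequently, $\int_DQ^p$ stays bounded as $r\to\infty$.*

*Proof.* Fix $\beta\in(d/p,\alpha)$. By (F1), every small $\zeta\ne0$ has the form $\xi/a(r')$ with $r'$ large and $1\le|\xi|\le2$. Hence $\psi(2\zeta)/\psi(\zeta)\to2^\alpha$ as $\zeta\to0$. Choose $\delta>0$ so that $\psi(2\zeta)\ge2^\beta\psi(\zeta)$ for $|\zeta|\le\delta$. Iterating from the shell $1\le|\xi|\le2$ gives, for large $r$,
$$
r\psi(\xi/a)\ge c|\xi|^\beta\qquad(1\le|\xi|\le\delta a).
$$
Let $\Omega\subset\mathbb R^d/G^*$ be the set of points at distance at least $\delta$ from the zeros of $\psi$. Since zeros are periods, for $M\ge1$ we get
$$
\int_{A_M}Q^p\le C\int_{|\xi|>M}|\xi|^{-\beta p}\,d\xi+a^dr^{-p}\int_\Omega\psi^{-p}.
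$$
On the lattice, the last integral is finite by compactness. In case (C), $\sqrt\psi$ is uniformly continuous, so integrability of $(1+\psi)^{-p}$ forces $\psi\to\infty$ at infinity. Thus $\inf_\Omega\psi>0$, and the integral is again finite. Finally, $a^dr^{-p}\to0$ by (F1). The last assertion follows because $Q\le1$. ∎

**Proposition 6.** *For every $\varepsilon>0$,*
$$
\lim_{M\to\infty}\limsup\frac1b\log P\big(|F-F_M|>\varepsilon\big)=-\infty .
$$

*Proof.* We start from the bound
$$
\Big|E\prod_{k=1}^mu(\xi_k)\Big|\le e^b\Big(\frac2b\Big)^m\sum_{\sigma}\prod_{k=1}^mQ\big(\xi_{\sigma(k)}+\dots+\xi_{\sigma(m)}\big), \tag{4}
$$
where $\sigma$ runs over the permutations of $\{1,\dots,m\}$.

To prove it, write $u(\xi)=t^{-1}\int_0^te^{i\xi\cdot X(s)/a}ds$, which is a sum over integer times in case (W). Order the times as $s_1\le\dots\le s_m$, use independence of increments, and take absolute values. Counting ties more than once only increases the bound. Insert the factor $e^{b-s_m/r}\ge1$, and let each time gap range over all nonnegative values. A gap carrying frequency $\eta$ contributes
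$$
\frac1t\int_0^\infty e^{-s\tau}ds=\frac{Q(\eta)}b,\qquad \tau=\frac1r+\psi(\eta/a).
$$
In case (W) it contributes at most twice this, because $\tau\le1$ for $r\ge2$, and then $\sum_{s\ge0}e^{-s\tau}\le2/\tau$. This proves (4).

Let $R_M$ be the integral defining $F$, restricted to $A_M$. We claim that
$$
\lim_{M\to\infty}\limsup\|R_M\|_{L^b(P)}=0. \tag{5}
$$

*The case $q=2p$.* Subadditivity of $\sqrt\psi$ gives $Q(\eta)Q(\eta\pm\xi)\le2Q(\xi)$. Apply (4) with $b$ frequencies equal to $\xi$ and $b$ equal to $-\xi$. Pairing consecutive factors gives
$$
E|u(\xi)|^{2b}\le e^b(2/b)^{2b}(2b)!\,(2Q(\xi))^b\le(32e\,Q(\xi))^b .
$$
By independence and Minkowski's inequality,
$$
\|R_M\|_{L^b(P)}\le(32e)^p\int_{A_M}Q^p .
$$
Lemma 5 gives (5).

*The case $q=p$.* Let $w$ be integrable on $D$, with $w(-\xi)=\overline{w(\xi)}$. Then $\int w\prod_ju_j$ is real, and its $m$-th moment is
$$
\int_{D^m}\prod_kw(\xi_k)\Big[E\prod_ku(\xi_k)\Big]^pd\xi_1\cdots d\xi_m .
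$$
Insert (4) and use $(\sum_\sigma c_\sigma)^p\le(m!)^{p-1}\sum_\sigma c_\sigma^p$ for $c_\sigma\ge0$. All permutations give the same integral. The measure-preserving substitution $\eta_k=\xi_k+\dots+\xi_m$, with $\eta_{m+1}=0$, yields
$$
E\Big(\int_Dw\prod_ju_j\Big)^m\le\Big(\frac{e^b2^mm!}{b^m}\Big)^p\int_{D^m}\prod_{k=1}^m|w(\eta_k-\eta_{k+1})|\,Q(\eta_k)^p\,d\eta_1\cdots d\eta_m. \tag{6}
$$

Take $m=b$ and $w(\xi)=e^{-i\xi\cdot z}1_{A_M}(\xi)$. In case (C), include the Gaussian factor and remove it afterwards by Fatou's lemma. Bound $|w|$ by $1$ for even $k$, so that the integral splits into $b/2$ double integrals. If $\eta-\eta'\in A_M$, then $\eta$ or $\eta'$ lies in $A_{M/2}$. Hence
$$
\|R_M\|_{L^b(P)}^2\le2(2e)^{2p}\int_DQ^p\int_{A_{M/2}}Q^p,
$$
and Lemma 5 again gives (5).

*Conclusion.* Markov's inequality gives $P(|R_M|>\varepsilon)\le(\|R_M\|_{L^b(P)}/\varepsilon)^b$. This proves the proposition when $F-F_M=R_M$.

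The only other possibility is a walk with $\varphi(\omega)=-1$. Then $F-F_M$ also contains the integral over $a\omega+B$. Here $e^{i\omega\cdot S(k)}=(-1)^k$ and $t$ is even, so pairing consecutive times gives
$$
\sup_{\xi\in B}|u(a\omega+\xi)|\le\frac2t\sum_{0\le k<t/2}\min\Big(1,\frac{M|S(2k+1)-S(2k)|}a\Big).
$$
The right side is an average of $t/2$ independent $[0,1]$-valued variables whose common mean tends to $0$. By Hoeffding's inequality and $|u_j|\le1$, the extra integral exceeds $\varepsilon$ in modulus with probability at most $e^{-ct}$ for large $r$, where $c=c(\varepsilon,M)>0$. This is negligible because $t/b\to\infty$. ∎

**The definition of $L$ in case (C).** In continuous time, (4) and (6) also hold with $r=a=1$ and any $b=t>0$. Take $m=2$ and $w(\xi)=e^{-i\xi\cdot x}(e^{-\delta|\xi|^2}-e^{-\delta'|\xi|^2})$ in (6). Dominated convergence shows that the Gaussian smoothings of the occupation measure converge in $L^2(P)$, uniformly in $x$ and locally uniformly in $t$. Their liminf along a sufficiently fast sequence $\delta\downarrow0$ is a jointly measurable version $L(t,x)$, and it is monotone in the time domain.

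The estimate for $q=2p$, applied to all of $D$, shows that the occupation measure has an $L^2$ density. The function $L(t,\cdot)$ is a version of that density, and it is the continuous version whenever one exists.

## 6. Proof of part (a)

We prove (2).

**Upper bound.** By Hölder's inequality and the arithmetic–geometric mean inequality,
$$
|F_M|\le\prod_{j=1}^p\|u_j\|_{L^q(B)}^{q/p}\le\Big(\frac1p\sum_{j=1}^p\|u_j\|_{L^q(B)}\Big)^q .
$$
Use the exponential Markov inequality, independence, and Proposition 4(i) with $\theta=J'(y)$. For every $M$ and every $y>0$,
$$
\limsup\frac1b\log P(F_M\ge y^q)\le-p\big(\theta y-J^*(\theta)\big)=-pJ(y).
$$
Now
$$
P(F\ge y^q)\le P(F_M\ge y^q-\varepsilon)+P(|F-F_M|>\varepsilon).
$$
Let $M\to\infty$ using Proposition 6, and then let $\varepsilon\to0$.

**Lower bound.** Given $\delta>0$, choose $g$ as in Lemma 1. There is $\varepsilon>0$ such that $\int_Bh_g^q>y^q+2\varepsilon$ for all large $M$. By Proposition 6, we can fix such an $M$ with
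$$
\limsup\frac1b\log P(|F-F_M|>\varepsilon)<-p\mathcal E(g).
$$
The functions $e_{-z}u_1,u_2,\dots,u_p$ and $h_g\ge0$ are all bounded by $1$ in modulus. (Take $z=0$ if $q=2p$.) So if each of the first $p$ is sufficiently close to $h_g$ in $H$, then $F_M\ge y^q+\varepsilon$. By independence and Proposition 4(ii), this has probability at least $e^{-bp\mathcal E(g)-o(b)}$. Subtracting $P(|F-F_M|>\varepsilon)$ gives
$$
\liminf\frac1b\log P(F\ge y^q)\ge-p\mathcal E(g)>-p(J(y)+\delta).
$$
Let $\delta\to0$. ∎

## 7. Proof of part (b)

Put $\Phi(t)=t^qa(t/\log\log t)^{-d}$. We use (a) with $b_t=\log\log t$.

**Upper bound.** For $\lambda>\ell$ and $c>1$,
$$
P\big(U_{c^k}\ge\lambda\Phi(c^k)\big)=k^{-(\lambda/\ell)^{\alpha/d}+o(1)},
$$
which is summable. The Borel–Cantelli lemma, monotonicity of $U_t$ and (F1) give $\limsup U_t/\Phi(t)\le\lambda c^{q-d/\alpha}$ almost surely. Let $\lambda\downarrow\ell$ and $c\downarrow1$.

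**Lower bound.** Fix $0<\lambda<\ell$. For large $k$, put
$$
t_k=(k!)^2,\qquad s_k=t_k-t_{k-1},\qquad r_k=\frac{s_k}{\log\log s_k},\qquad W_k=\sum_{j=1}^pX_j(t_{k-1}).
$$
Then $s_k\sim t_k$ and $\log\log s_k\sim\log k$. Since $1-\varphi(\xi/a(r))=O(1/r)$ locally uniformly, the truncation inequality for characteristic functions gives
$$
P\big(|W_k|>a(r_k)\big)\le C\sup_{|\xi|\le C}\Big(1-\varphi\big(\xi/a(r_k)\big)^{pt_{k-1}}\Big)=O\Big(\frac{t_{k-1}}{r_k}\Big)=O\Big(\frac{\log k}{k^2}\Big).
$$
So almost surely $|W_k|\le a(r_k)$ for all large $k$.

Let $L^{(k)}$ and $I^{(k)}$ be built from the increments $X_j(t_{k-1}+\cdot)-X_j(t_{k-1})$. Restricting the time domain to $[t_{k-1},t_k]^p$ gives
$$
U_{t_k}\ge U^{(k)}:=\begin{cases}L^{(k)}(s_k,-W_k),&q=p,\\ I^{(k)}_{s_k},&q=2p.\end{cases}
$$
Part (a) holds for every admissible choice of sites, so it holds uniformly over $x\in G$ with $|x|\le a(r_k)$. The increments are independent of the past, and $(\lambda/\ell)^{\alpha/d}<1$. Hence, for large $k$, on the event $|W_k|\le a(r_k)$,
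$$
P\big(U^{(k)}\ge\lambda\Phi(s_k)\ \big|\ X_j(s),\ s\le t_{k-1},\ j\le p\big)\ge\frac1k .
$$
By Lévy's conditional Borel–Cantelli lemma, almost surely $U^{(k)}\ge\lambda\Phi(s_k)$ infinitely often. Since $\Phi(s_k)\sim\Phi(t_k)$, letting $\lambda\uparrow\ell$ completes the proof. ∎
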